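\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{\bf Exact minimax risk for classification on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk, up to a factor $1+o(1)$, for estimating a binary regression function on a large graph under a Laplacian smoothness condition, and we attain it with a single estimator that knows neither the smoothness nor the radius of the class. The result holds for every positive smoothness and requires nothing of the Laplacian eigenfunctions. For the logistic and probit links the risk is given by Pinsker's formula.
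\end{abstract}

\section{Introduction}

Data on a large network often consist of one binary label per vertex. To estimate the probabilities behind these labels one has to pool information along the edges. A common model takes the probabilities to be $\Psi(f)$, where $\Psi$ is a link function and $f$ is smooth with respect to the graph Laplacian. We ask how accurately they can be estimated in this model.

An asymptotic framework for the question is due to \citet{kvz17}. It describes the graph by a dimension $r$, read off from the growth of the Laplacian eigenvalues, and the function $f$ by a Sobolev smoothness $\beta$. \citet{kvz18} obtained the order $n^{-2\beta/(2\beta+r)}$ for the minimax squared error on a graph with $n$ vertices. In Gaussian regression their result covers all $\beta>0$. In classification it requires that $\beta\ge r/2$ and that the Laplacian eigenfunctions are uniformly bounded. They also asked whether one can adapt to all $\beta>0$ without the logarithmic loss incurred in \citet{kvz17}.

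Later work has mostly concerned regression. \citet{bn} adapt without logarithmic loss when the smoothness condition is placed on the mean of the observations, \citet{gbt} treat neighbourhood graphs, and \citet{rg} treat functional observations. For exponential families, including the logistic model, \citet{lyn} characterise the minimax rate for the natural parameter over any star-shaped subset of a cube $[-M,M]^n$, up to constants depending on $M$. Sobolev balls on graphs need not lie in a fixed cube, however large $\beta$ is. Exact constants for ellipsoids in Gaussian noise go back to \citet{pinsker}, and their adaptive attainment to \citet{ep}; see \citet{allard} for recent refinements. For non-Gaussian responses the closest results we know concern functions on an interval. They are the sharp bounds of \citet{efr} and the asymptotic equivalence theorem of \citet{gn}, which assumes H\"older smoothness above $1/2$.

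In this paper we strengthen the classification theorem of \citet{kvz18} in three ways. We remove both of its additional hypotheses. We replace the order of the risk by its exact asymptotic value. Finally, we attain this value adaptively, for all smoothness levels and radii at once, which answers their question for classification with the optimal constant.

The difficulty is that the image of a Sobolev ball under $\Psi$ is not an ellipsoid. Since its members may have tall spikes, it cannot be linearised around a single function. We show that, up to a negligible error, it is covered by a family of ellipsoids which is so small that choosing among them has no first order cost. This rests on the fact that on any connected graph a low frequency function cannot concentrate on one vertex, an estimate of the type studied by \citet{log}. The choice is made by penalised risk estimation, in the spirit of the work of \citet{ds} and \citet{bellec} on affine estimators. For the lower bound we use the van Trees inequality \citep{gl}, as \citet{bl} did for Gaussian ellipsoids.

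Section \ref{sec:setting} fixes the assumptions on the graph, the target function and the link. Section \ref{sec:main} states and discusses the results, and Section \ref{sec:proofs} contains the proofs.

\section{Setting}\label{sec:setting}

Let $G=G_n$ be a connected simple undirected graph on $\{1,\dots,n\}$. We identify functions on $G$ with vectors in $\RR^n$. We write $|f|$ for the Euclidean norm, $|f|_\infty$ for the maximum norm, and $\|f\|_n^2=|f|^2/n$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm and $\preceq$ the positive semidefinite order.

The Laplacian $L$ is the symmetric matrix with $f^\top Lf=\sum(f_i-f_j)^2$, the sum running over the edges $\{i,j\}$. Its eigenvalues are $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$, and $\psi_0,\dots,\psi_{n-1}$ are corresponding orthogonal eigenfunctions with $\|\psi_j\|_n=1$. The following condition is that of \citet{kvz17,kvz18}.

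\begin{assumption}
The graphs satisfy the geometry assumption with parameter $r\ge1$ if there are $i_0\in\mathbb N$, $\kappa\in(0,1)$ and $C_1,C_2>0$ such that, for all large $n$,
\[
C_1(j/n)^{2/r}\le\lambda_j\le C_2(j/n)^{2/r},\qquad i_0\le j\le\kappa n.
\]
\end{assumption}

For $\beta,Q>0$ put $\Lambda=I+(n^{2/r}L)^\beta$, with eigenvalues $a_j^2=1+(n^{2/r}\lambda_j)^\beta$, and define the Sobolev ball
\[
H^\beta(Q)=\{f\in\RR^n: f^\top\Lambda f\le nQ^2\}.
\]

A \emph{link} is a differentiable function $\Psi:\RR\to(0,1)$ with $\Psi'>0$ for which the Fisher information
\[
J=(\Psi')^2/v,\qquad\text{where } v=\Psi(1-\Psi),
\]
is bounded. We call the link \emph{regular} if $\Psi'$ is continuous and $J(t)\to0$ as $|t|\to\infty$. \citet{kvz18} assume that $\Psi'/v$ is bounded. Then $J$ is at most a multiple of $v$, so their links are links in our sense, and they are regular as soon as they are continuously differentiable and map onto $(0,1)$. The logistic link is regular. So is the probit link, although $\Psi'/v$ is unbounded for it.

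Functions of a real variable act on vectors coordinatewise. For $g\in\RR^n$ we denote by $W_g$, $V_g$ and $J_g$ the diagonal matrices with diagonals $\Psi'(g)$, $v(g)$ and $J(g)$.

\section{Main results}\label{sec:main}

We observe independent labels $Y_1,\dots,Y_n\in\{0,1\}$ with $\PP_f(Y_i=1)=\Psi(f_i)$, and we estimate $\rho=\Psi(f)$. The minimax risk is
\[
R_n(\beta,Q)=\inf_{\hat\rho}\sup_{f\in H^\beta(Q)}\EE_f\|\hat\rho-\Psi(f)\|_n^2,
\]
where $\hat\rho$ ranges over all functions of $Y=(Y_1,\dots,Y_n)$.

To describe its asymptotic value, define for $g\in\RR^n$ and an $n\times n$ matrix $\Sigma\succeq0$
\[
\cE(g,\Sigma)=g^\top\Lambda g+\tr(\Lambda\Sigma),\qquad
\Phi(g,\Sigma)=\tr\big[B(B+V_g)^{-1}V_g\big],\quad\text{where } B=W_g\Sigma W_g.
\]
Under the prior $N(g,\Sigma)$ for $f$, the first quantity is the mean of $f^\top\Lambda f$. The second is the Bayes risk in the model where $\Psi$ is linearised at $g$ and the noise is $N(0,V_g)$. Let
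\begin{equation}\label{eq:P}
\cP_n(\beta,Q)=\frac1n\max\big\{\Phi(g,\Sigma):\cE(g,\Sigma)\le nQ^2\big\}.
\end{equation}

\begin{thm}[Exact risk and adaptation]\label{thm:exact}
Let the geometry assumption hold with parameter $r\ge1$ and let the link be regular. Then for all $\beta,Q>0$, as $n\to\infty$,
\[
R_n(\beta,Q)=(1+o(1))\,\cP_n(\beta,Q)\asymp n^{-2\beta/(2\beta+r)}.
\]
Moreover, there are estimators $\hat\rho_n$, not depending on $\beta$ or $Q$, such that for all $\beta,Q>0$
\[
\sup_{f\in H^\beta(Q)}\EE_f\|\hat\rho_n-\Psi(f)\|_n^2=(1+o(1))\,R_n(\beta,Q).
\]
Both statements hold uniformly for $(\beta,Q)$ in compact subsets of $(0,\infty)^2$.
\end{thm}

The estimator uses the graph, the constants in the geometry assumption and the link. It searches through a large finite family, and we make no claim that it can be computed efficiently.

For the usual links the maximum in \eqref{eq:P} can be found explicitly, and it depends on the graph through the eigenvalues only.

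\begin{thm}[Pinsker constant]\label{thm:pinsker}
In the situation of Theorem \ref{thm:exact}, suppose that $\Psi(0)=1/2$ and that $\Psi'$ is maximal at $0$. Then
\[
\cP_n(\beta,Q)=\frac1{4n}\sum_{j=0}^{n-1}(1-xa_j)_+,
\]
where $x$ is the unique positive solution of
\begin{equation}\label{eq:x}
\frac1{4nx}\sum_{j=0}^{n-1}a_j(1-xa_j)_+=\Psi'(0)^2Q^2.
\end{equation}
If in addition $\lambda_j(n/j)^{2/r}\to c_*$ whenever $j\to\infty$ and $j/n\to0$, then
\begin{equation}\label{eq:const}
n^{\frac{2\beta}{2\beta+r}}R_n(\beta,Q)\to
\Big(\frac{(2\beta+r)\Psi'(0)^2Q^2}{r\,c_*^\beta}\Big)^{\frac r{2\beta+r}}
\Big(\frac{\beta}{4(\beta+r)}\Big)^{\frac{2\beta}{2\beta+r}}.
\end{equation}
\end{thm}

This is Pinsker's formula for Gaussian regression on the same graph, with noise variance $1/4$ and radius $\Psi'(0)Q$. It applies to the logistic link with $\Psi'(0)=1/4$ and to the probit link with $\Psi'(0)=(2\pi)^{-1/2}$. On the $d$-dimensional grid, counting lattice points gives $r=d$ and $c_*=4\pi^2\omega_d^{-2/d}$, where $\omega_d$ is the volume of the unit ball. For other links the maximum over $g$ in \eqref{eq:P} is really needed, as we show at the end of Section \ref{sec:pinsker}.

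If only the rate is wanted, the link need not be regular. The next theorem therefore contains the classification theorem of \citet{kvz18} for every link allowed there.

\begin{thm}[Rate for arbitrary links]\label{thm:rate}
For every link there is a constant $c>0$, depending only on the link, such that for every graph, all $r\ge1$, $\beta,Q>0$ and $1\le k\le n$,
\begin{equation}\label{eq:finite}
R_n(\beta,Q)\ge c\min\{k/n,\;Q^2/a_{k-1}^2\}.
\end{equation}
Under the geometry assumption, $R_n(\beta,Q)\asymp n^{-2\beta/(2\beta+r)}$ for all $\beta,Q>0$.
\end{thm}

Boundedness of the eigenfunctions fails on quite simple graphs. Take the $d$-dimensional grid with side $\ell$, where $d\ge2$, and join an endpoint of a path with $\ell$ vertices to it by one edge. For $\ell^{-2}\le\lambda\le1$, the number of eigenvalues below $\lambda$ is of order $(\ell\sqrt\lambda)^d$ for the grid and of order $\ell\sqrt\lambda$ for the path. The joining edge is a rank one perturbation, so it changes the total count by at most one. Hence the geometry assumption holds with $r=d$.

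Now let $u$ be the distance to the grid, scaled so that $|u|=1$. Then $u^\top Lu\le3\ell^{-2}$, whereas $\lambda_k\ge6\ell^{-2}$ for some fixed $k$. It follows that $\sum_{j<k}(u^\top\psi_j)^2\ge n/2$. As $u$ is supported on $\ell$ vertices, some $j<k$ has $|\psi_j|_\infty^2\ge n/(2k\ell)\to\infty$. A fixed multiple of this $\psi_j$ lies in $H^\beta(Q)$. On these graphs the Sobolev balls are thus not uniformly bounded for any $\beta$, while Theorems \ref{thm:exact}--\ref{thm:rate} apply.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

We first show that the maximum in \eqref{eq:P} is stable under small perturbations and is nearly attained by a bounded, low frequency covariance. The first fact serves the upper bound and the second the lower bound.

\subsubsection{Preliminaries}

Throughout, $(\beta,Q)$ ranges over a compact set $\Theta\subset(0,\infty)^2$. Constants $c,c_1,c_2$, and those implied by $\lesssim$, depend only on $\Theta$, the link and the constants in the geometry assumption. Further dependence is shown by a subscript, and $c$ may change from line to line. All choices of parameters, and all statements about large $n$, are uniform over $\Theta$. Put
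\[
s=\beta/r,\qquad N=n^{1/(2s+1)},\qquad w=\sup\Psi'.
\]
Then $nN^{-2s}=N$, $N/n=n^{-2\beta/(2\beta+r)}$ and $N/\log n\to\infty$. Since $(\Psi')^2\le J/4$, we have $w<\infty$ for every link. For a regular link, $\Psi'$ and $J$ are continuous and vanish at infinity, so they are uniformly continuous.

The geometry assumption, the monotonicity of $a_j$ and the bound $a_j\ge1$ give
\begin{equation}\label{eq:a}
a_j^2\gtrsim(j+1)^{2s}\quad(0\le j<n),\qquad a_j^2\lesssim(j+1)^{2s}\quad(0\le j\le\kappa n).
\end{equation}
Let $E_k$ be the span of $\psi_0,\dots,\psi_{k-1}$ and $P_k$ the orthogonal projection onto it. If $\Sigma\succeq0$ has eigenvalues $\gamma_0\ge\dots\ge\gamma_{n-1}$, then
\begin{equation}\label{eq:trace}
\tr[(I-P_k)\Sigma]\lesssim k^{-2s}\tr(\Lambda\Sigma),\qquad
\sum_ja_j^2\gamma_j\le\tr(\Lambda\Sigma).
\end{equation}
The first bound follows from \eqref{eq:a}, and the second is the trace rearrangement inequality for symmetric matrices.

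The next lemma is our substitute for bounded eigenfunctions. It is proved by a standard path argument; compare the bounds on vertex spectral measures in \citet{log}.

\begin{lem}\label{lem:lev}
On every connected graph, $h_m:=\max_i(P_m)_{ii}\le n^{-1}+2\sqrt{\lambda_{m-1}}$. In particular, under the geometry assumption, $h_m\log n\to0$ if $m=\lceil MN\rceil$ with $M$ fixed.
\end{lem}

\begin{proof}
We have $(P_m)_{ii}=\max\{u_i^2:u\in E_m,\ |u|=1\}$. Given such a $u$, choose a vertex $k$ with $u_k^2\le1/n$ and a simple path from $i$ to $k$. Each vertex lies on at most two edges of the path. Summing over these edges and using the Cauchy--Schwarz inequality,
\[
u_i^2-u_k^2\le\sum_{\{x,y\}}|u_x-u_y|\,|u_x+u_y|\le(u^\top Lu)^{1/2}\,2|u|\le2\sqrt{\lambda_{m-1}}.
\]
For $m=\lceil MN\rceil$ we have $\lambda_{m-1}\le C_2(MN/n)^{2/r}$, which decays as a power of $n$.
\end{proof}

We need a regularised version of $\Phi$. Fix $g$ and $\delta\in[0,1/2]$, and write $W=W_g$, $U=V_g+\delta I$ and $B=W\Sigma W$. Note that $U$ is invertible and $U\preceq I$. For an $n\times n$ matrix $S$ define
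\begin{equation}\label{eq:F}
F_\delta(S;g,\Sigma)=\|(I-S)W\Sigma^{1/2}\|_F^2+\|SU^{1/2}\|_F^2,\qquad
\Phi_\delta(g,\Sigma)=\min_SF_\delta(S;g,\Sigma).
\end{equation}
Completing the square shows that the minimiser is $S=B(B+U)^{-1}$, and that for this $S$
\begin{equation}\label{eq:Phi1}
\Phi_\delta(g,\Sigma)=\tr(SU)=\tr\big[U-U(B+U)^{-1}U\big].
\end{equation}
In particular $\Phi_0=\Phi$. By the Woodbury identity,
\begin{equation}\label{eq:Phi2}
SU=W\Gamma W,\qquad
\Gamma=\Sigma^{1/2}\big(I+\Sigma^{1/2}W^2U^{-1}\Sigma^{1/2}\big)^{-1}\Sigma^{1/2}\preceq\Sigma.
\end{equation}
From \eqref{eq:F} we see that $\Phi_\delta$ is nondecreasing in $\delta$, and that $\Phi_\delta(g,t\Sigma)\ge t\Phi_\delta(g,\Sigma)$ for $t\in[0,1]$. If $S$ is the orthogonal projection onto $WE_k$, then $(I-S)W=(I-S)W(I-P_k)$. Inserting this $S$ in \eqref{eq:F} and using \eqref{eq:trace} gives
\begin{equation}\label{eq:proj}
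\Phi_\delta(g,\Sigma)\le k+ck^{-2s}\tr(\Lambda\Sigma),\qquad1\le k\le n.
\end{equation}

Define
\[
\Pi_\delta=\Pi_\delta(\beta,Q)=\max\big\{\Phi_\delta(g,\Sigma):\cE(g,\Sigma)\le n(Q^2+\delta)\big\},
\]
so that $\Pi_0=n\cP_n$. The maximum exists by compactness. We have
\begin{equation}\label{eq:order}
N\lesssim\Pi_0\le\Pi_\delta\lesssim N.
\end{equation}
The last bound is \eqref{eq:proj} with $k=\lceil N\rceil$. For the first, take $g=0$ and let $\Sigma$ be a small constant multiple of $P_{\lceil N\rceil}$, which is feasible by \eqref{eq:a}. This proves that $\cP_n\asymp n^{-2\beta/(2\beta+r)}$.

\begin{lem}\label{lem:reduce}
For every $\eps>0$ there are $\delta\in(0,1/2]$ and $M\ge1$ such that for large $n$ some pair $(g,\Sigma)$ satisfies, with $m=\lceil MN\rceil$,
\[
\Sigma\preceq MP_m,\qquad\cE(g,\Sigma)\le n(Q^2-\delta),\qquad\Phi_0(g,\Sigma)\ge\Pi_\delta-\eps N.
\]
In particular, $\Pi_\delta\le\Pi_0+\eps N$.
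\end{lem}

\begin{proof}
By \eqref{eq:order}, $\Pi_0\ge2c_1N$ for some $c_1\in(0,1]$, and we may assume $\eps\le c_1$. We shall choose $M_1\ge1$, then $M\ge M_1$, and then $\delta$. The constants below do not depend on these parameters. Let $(g,\Sigma_0)$ attain $\Pi_\delta$.

First, obtain $\Sigma_1\preceq\Sigma_0$ by replacing the eigenvalues of $\Sigma_0$ that exceed $M_1$ by zero. If there are $k$ of them, then $M_1k^{2s+1}\lesssim n$ by \eqref{eq:a} and \eqref{eq:trace}. The matrices $U(B+U)^{-1}U$ for $\Sigma_0$ and $\Sigma_1$ both lie between $0$ and $I$, and their difference has rank at most $k$. So by \eqref{eq:Phi1},
\[
\Phi_\delta(g,\Sigma_0)-\Phi_\delta(g,\Sigma_1)\le k\lesssim M_1^{-1/(2s+1)}N.
\]

Second, put $\Sigma_2=P_m\Sigma_1P_m\preceq M_1P_m$. Since $P_m\Lambda P_m\preceq\Lambda$, we have $\cE(g,\Sigma_2)\le\cE(g,\Sigma_1)\le\cE(g,\Sigma_0)$. Let $S$ be the minimiser in \eqref{eq:F} for $\Sigma_2$. By \eqref{eq:Phi2}, $SW=W\Gamma W^2U^{-1}$, where $\|\Gamma\|\le M_1$ and $W^2U^{-1}\preceq J_g$. Hence $\|(I-S)W\|\lesssim M_1$. Use this $S$ for $\Sigma_1$, and split $\Sigma_1^{1/2}=P_m\Sigma_1^{1/2}+(I-P_m)\Sigma_1^{1/2}$. The triangle inequality and \eqref{eq:trace} give
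\[
\Phi_\delta(g,\Sigma_1)^{1/2}-\Phi_\delta(g,\Sigma_2)^{1/2}
\lesssim M_1\big(\tr[(I-P_m)\Sigma_1]\big)^{1/2}\lesssim M_1M^{-s}\sqrt N.
\]
Both square roots on the left are $\lesssim\sqrt N$, so $\Phi_\delta(g,\Sigma_1)-\Phi_\delta(g,\Sigma_2)\lesssim M_1M^{-s}N$.

Third, let $\chi(\delta)=\sup_tJ(t)\delta/(v(t)+\delta)$. This tends to zero with $\delta$, because $J$ vanishes at infinity and $v$ is bounded away from zero on compact sets. From $J_g\preceq W^2U^{-1}+\chi(\delta)I$ we get
\[
I+\Sigma_2^{1/2}J_g\Sigma_2^{1/2}\preceq(1+M_1\chi(\delta))\big(I+\Sigma_2^{1/2}W^2U^{-1}\Sigma_2^{1/2}\big).
\]
By \eqref{eq:Phi2} this implies $\Phi_\delta(g,\Sigma_2)\le(1+M_1\chi(\delta))\Phi_0(g,\Sigma_2)$. The three steps together yield
\[
\Phi_0(g,\Sigma_2)\ge\Pi_\delta-c\big(M_1^{-1/(2s+1)}+M_1M^{-s}+M_1\chi(\delta)\big)N\ge\Pi_\delta-\eps N/2,
\]
for suitable $M_1$ and $M$ and all sufficiently small $\delta$.

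Finally, $\Phi_0(g,\Sigma_2)\ge c_1N$, so \eqref{eq:proj} with $k=\lfloor c_1N/2\rfloor$ shows that $\tr(\Lambda\Sigma_2)\ge c_2n$ for some $c_2>0$. Take $\delta<c_2/2$ and $\Sigma=(1-2\delta/c_2)\Sigma_2$. This lowers $\cE$ by at least $2\delta n$ and lowers $\Phi_0$ by at most $c\delta N$. For small enough $\delta$ the pair $(g,\Sigma)$ has the stated properties.
\end{proof}

We also record the classical volume bound for ellipsoids, in a form that is uniform over $\Theta$.

\begin{lem}\label{lem:entropy}
For large $n$ and $1\le k\le n$, the set $H^\beta(Q)$ can be covered by at most $(3e^s)^k$ Euclidean balls of radius $c\sqrt n\,k^{-s}$.
\end{lem}

\begin{proof}
By \eqref{eq:a}, $H^\beta(Q)$ lies in an ellipsoid with semi-axes $bj^{-s}$, $1\le j\le n$, where $b\lesssim\sqrt n$. Every point of this ellipsoid is within $t=bk^{-s}$ of its section along the first $k$ axes. The section contains a $k$-dimensional ball of radius $t$. Comparing volumes, a maximal $t$-separated subset of the section has at most $3^k\prod_{j\le k}(k/j)^s\le(3e^s)^k$ points. The balls of radius $2t$ around them cover the ellipsoid.
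\end{proof}

\subsubsection{Proof of the upper bound on the risk}

There are three steps. We cover the model by linearised pieces, construct an affine estimator for each piece, and select one of these estimators from the data.

The first step uses the dual Sudakov inequality of \citet{ptj}, which states the following. Let $E$ be a finite-dimensional Euclidean space with a second norm $\|\cdot\|_*$, and let $z$ be standard Gaussian in $E$. Then a Euclidean ball of radius $R$ in $E$ can be covered by at most $\exp\{c(R\,\EE\|z\|_*/t)^2\}$ balls of $\|\cdot\|_*$-radius $t$, where $c$ is an absolute constant.

\begin{lem}\label{lem:cover}
For every $\eta\in(0,1)$ and large $n$ there is a finite set $\cG=\cG(\beta,Q)\subset H^\beta(Q)$ with $\log\#\cG\le\eta N$ and the following property. For every $f\in H^\beta(Q)$ there are $g\in\cG$ and $u\in\RR^n$ such that
\begin{equation}\label{eq:cover}
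\cE(g,uu^\top)\le nQ^2,\qquad|u|_\infty\le\eta,\qquad|\Psi(f)-\Psi(g)-W_gu|\le\eta\sqrt N.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:trace} with $\Sigma=ff^\top$, we can fix $M$ such that for $m=\lceil MN\rceil$
\begin{equation}\label{eq:tail}
|\Psi(f)-\Psi(P_mf)|\le w|f-P_mf|\le\tfrac12\eta\sqrt N,\qquad f\in H^\beta(Q).
\end{equation}
Let $H_m=H^\beta(Q)\cap E_m=P_mH^\beta(Q)$. Apply Lemma \ref{lem:entropy} with $k$ the integer part of a small multiple of $\eta N$, and project onto $E_m$. This covers $H_m$ by at most $e^{\eta N/2}$ closed Euclidean balls in $E_m$ of radius $D\sqrt N$, where $D$ depends on $\eta$ but not on $n$.

Let $\omega$ be the modulus of continuity of $\Psi'$, and fix $t\in(0,\eta/2]$ with $2D\omega(2t)\le\eta/2$. A standard Gaussian vector $z$ in $E_m$ has covariance $P_m$, so $\EE|z|_\infty\le(2h_m\log2n)^{1/2}$. By the dual Sudakov inequality and Lemma \ref{lem:lev}, for large $n$ each of the Euclidean balls is covered by at most
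\[
\exp\{cD^2t^{-2}Nh_m\log2n\}\le e^{\eta N/2}
\]
closed $|\cdot|_\infty$-balls of radius $t$. Intersect $H_m$ with one of the Euclidean balls and with one of the $|\cdot|_\infty$-balls covering it. The nonempty sets obtained in this way, which we call cells, cover $H_m$. They are compact and convex, and there are at most $e^{\eta N}$ of them. Let $\cG$ consist of the minimisers of $x\mapsto x^\top\Lambda x$ over the cells.

Given $f\in H^\beta(Q)$, take a cell containing $P_mf$, let $g$ be its minimiser, and put $u=P_mf-g$. Convexity of the cell gives $g^\top\Lambda u\ge0$, whence
\[
g^\top\Lambda g+u^\top\Lambda u\le(P_mf)^\top\Lambda P_mf\le nQ^2.
\]
Also $|u|_\infty\le2t\le\eta$ and $|u|\le2D\sqrt N$. Therefore
\[
|\Psi(g+u)-\Psi(g)-W_gu|\le\omega(2t)|u|\le\tfrac12\eta\sqrt N.
\]
Together with \eqref{eq:tail} this proves \eqref{eq:cover}.
\end{proof}

The second step is a matrix form of the saddle point argument behind Pinsker's filter.

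\begin{lem}\label{lem:local}
For $g\in H^\beta(Q)$ and $\delta\in(0,1/2]$ there is a matrix $S$ such that $F_\delta(S;g,uu^\top)\le\Pi_\delta$ whenever $\cE(g,uu^\top)\le nQ^2$, and
\[
0\le S_{ii}\le1,\qquad\|S\|\le\delta^{-1/2},\qquad\|S\|_F^2\le\Pi_\delta/\delta,\qquad\tr S\le\Pi_\delta/\delta.
\]
\end{lem}

\begin{proof}
Let $\Sigma_*$ maximise $\Phi_\delta(g,\cdot)$ over the compact convex set $\{\Sigma\succeq0:\cE(g,\Sigma)\le nQ^2\}$. Put $B=W\Sigma_*W$ and $S=B(B+U)^{-1}$, so that $I-S=U(B+U)^{-1}$. Let $\Sigma$ be any member of the set. By \eqref{eq:Phi1}, the right derivative of $t\mapsto\Phi_\delta(g,\Sigma_*+t(\Sigma-\Sigma_*))$ at zero is
\[
\tr\big[(I-S)W(\Sigma-\Sigma_*)W(I-S)^\top\big]=F_\delta(S;g,\Sigma)-F_\delta(S;g,\Sigma_*).
\]
It cannot be positive, so $F_\delta(S;g,\Sigma)\le\Phi_\delta(g,\Sigma_*)\le\Pi_\delta$.

With $\tilde B=U^{-1/2}BU^{-1/2}$ we have $S=U^{1/2}[\tilde B(\tilde B+I)^{-1}]U^{-1/2}$. The middle factor is symmetric and lies between $0$ and $I$, and $U$ is diagonal with $\delta I\preceq U\preceq I$. This gives the bounds on $S_{ii}$ and $\|S\|$. Finally, $\delta\|S\|_F^2\le\|SU^{1/2}\|_F^2\le\Pi_\delta$ and $\delta\tr S\le\tr(SU)\le\Pi_\delta$.
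\end{proof}

The third step is a selection rule of Mallows' type. The unknown variances are replaced by squared residuals, which overestimate them on average for every candidate.

\begin{lem}\label{lem:select}
Let $\tau\ge1$ and $\theta\in(0,1/3]$. Consider finitely many estimators $\hat\rho_\alpha=p_\alpha+S_\alpha(Y-p_\alpha)$, with nonrandom $p_\alpha\in\RR^n$ and $S_\alpha$. Suppose that $\|S_\alpha\|\le\tau$ and that the diagonal part $\Delta_\alpha$ of $S_\alpha$ satisfies $0\preceq\Delta_\alpha\preceq I$. Let $x_\alpha\ge0$ satisfy $\sum_\alpha e^{-x_\alpha}\le1$. Then there is an estimator $\hat\rho$ such that, for independent labels with any mean vector $\rho$ and for every $\alpha$,
\[
\EE|\hat\rho-\rho|^2\le(1+5\theta)\bar R_\alpha+6\theta\|S_\alpha\|_F^2+c\tau^2\theta^{-1}(x_\alpha+1).
\]
Here $c$ is an absolute constant and
\[
\bar R_\alpha=\EE|\hat\rho_\alpha-\rho|^2+2(\rho-p_\alpha)^\top\Delta_\alpha(\rho-p_\alpha).
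\]
\end{lem}

\begin{proof}
The coordinates of $\xi=Y-\rho$ are independent, centred and bounded by $1$. Hoeffding's inequality and the Hanson--Wright inequality \citep[Theorem 1.1]{rv} show that for any vector $a$, matrix $A$ and $x>0$, with probability at least $1-4e^{-x}$,
\begin{equation}\label{eq:HW}
|a^\top\xi+\xi^\top A\xi-\EE\,\xi^\top A\xi|\le c\sqrt{x(|a|^2+\|A\|_F^2)}+cx\|A\|.
\end{equation}
Define
\[
\ell_\alpha=|\hat\rho_\alpha-\rho|^2,\qquad
T_\alpha=|Y-\hat\rho_\alpha|^2+2(Y-p_\alpha)^\top\Delta_\alpha(Y-p_\alpha)-|\xi|^2.
\]
Drop the index for a moment, and put $d=\rho-p$ and $b=(I-S)d$. The estimation error of the candidate is $S\xi-b$, so
\begin{align*}
\ell&=|b|^2-2b^\top S\xi+\xi^\top S^\top S\xi,\\
T&=\ell+2d^\top\Delta d+2(b+2\Delta d)^\top\xi-2\xi^\top(S-\Delta)\xi.
\end{align*}
As $S-\Delta$ has zero diagonal, $\EE T=\bar R\ge\EE\ell$. Both $\ell-\EE\ell$ and $T-\EE T$ have the form in \eqref{eq:HW}. Since $|b|^2\le\bar R$ and $|\Delta d|^2\le d^\top\Delta d\le\bar R$, in both cases
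\[
|a|^2\le c\tau^2\bar R,\qquad\|A\|_F^2\le c\tau^2\|S\|_F^2,\qquad\|A\|\le c\tau^2.
\]
Let $K$ be a sufficiently large absolute multiple of $\tau^2/\theta$, and put $\pen(\alpha)=\theta\|S_\alpha\|_F^2+Kx_\alpha$. Apply \eqref{eq:HW} with $x+x_\alpha$ in place of $x$, and use the arithmetic--geometric mean inequality and a union bound. With probability at least $1-8e^{-x}$, for all $\alpha$,
\[
\max\{|\ell_\alpha-\EE\ell_\alpha|,\ |T_\alpha-\bar R_\alpha|\}\le\theta\bar R_\alpha+\pen(\alpha)+Kx.
\]

Let $\hat\alpha$ minimise $T_\alpha+2\pen(\alpha)$ and set $\hat\rho=\hat\rho_{\hat\alpha}$. This is a function of the data, because the term $|\xi|^2$ is common to all $\alpha$. On the above event, for every $\alpha$,
\begin{align*}
\ell_{\hat\alpha}&\le(1+\theta)\bar R_{\hat\alpha}+\pen(\hat\alpha)+Kx
\le\frac{1+\theta}{1-\theta}\big(T_{\hat\alpha}+2\pen(\hat\alpha)+2Kx\big)\\
&\le\frac{1+\theta}{1-\theta}\big((1+\theta)\bar R_\alpha+3\pen(\alpha)+3Kx\big)
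\le(1+5\theta)\bar R_\alpha+6\pen(\alpha)+6Kx.
\end{align*}
Integrating this tail bound over $x$ proves the lemma.
\end{proof}

We now construct the estimator. Fix a compact set $\Theta_0\subset(0,\infty)^2$, and let $\Theta$ contain $\Theta_0$ in its interior. Fix $\eps>0$ and take $\delta$ from Lemma \ref{lem:reduce}. The parameters $\theta\le1/3$ and $\eta<1$, with $w\eta\le\delta/2$, are chosen below.

The grid $\Theta\cap(n^{-1}\mathbb Z)^2$ has at most $n^3$ points for large $n$. For each grid point $(\beta,Q)$ and each $g\in\cG(\beta,Q)$ we form a candidate $\alpha$. It has $p_\alpha=\Psi(g)$, the matrix $S_\alpha$ of Lemma \ref{lem:local}, and weight $x_\alpha=\log\#\cG(\beta,Q)+3\log n$. Let $\hat\rho$ be the estimator that Lemma \ref{lem:select} produces from all these candidates, with $\tau=\delta^{-1/2}$.

Suppose first that $(\beta,Q)$ is a grid point, and let $f\in H^\beta(Q)$ and $\rho=\Psi(f)$. Take $g$ and $u$ as in \eqref{eq:cover}, and let $\alpha$ be the corresponding candidate. Then
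\[
d=\rho-\Psi(g)=Wu+q,\qquad|q|\le\eta\sqrt N,\qquad|Wu|_\infty\le w\eta\le\delta/2.
\]
We bound the three terms of $\bar R_\alpha=|(I-S)d|^2+\EE|S\xi|^2+2d^\top\Delta d$. Since $|(I-S)Wu|^2\le\Pi_\delta\lesssim N$ and $\|I-S\|\le2\delta^{-1/2}$,
\[
|(I-S)d|^2\le|(I-S)Wu|^2+c_\delta\eta N.
\]
The function $t(1-t)$ is $1$-Lipschitz on $[0,1]$, so
\[
\rho_i(1-\rho_i)\le v(g_i)+\delta/2+|q_i|\le v(g_i)+\delta+q_i^2/(2\delta).
\]
Each column of $S$ has squared norm at most $1/\delta$, and hence
\[
\EE|S\xi|^2\le\|SU^{1/2}\|_F^2+\eta^2N/(2\delta^2).
\]
Lastly, $d^\top\Delta d\le2w^2\eta^2\tr S+2|q|^2\le c_\delta\eta^2N$. Adding up and using Lemma \ref{lem:local},
\[
\bar R_\alpha\le F_\delta(S;g,uu^\top)+c_\delta\eta N\le\Pi_\delta+c_\delta\eta N.
\]
Lemma \ref{lem:select} now gives
\[
\EE_f|\hat\rho-\rho|^2\le\Pi_\delta+c_\delta\big(\theta N+\theta^{-1}\eta N+\theta^{-1}\log n\big).
\]
Choose first $\theta$ and then $\eta$ small enough. For large $n$ and every grid point we obtain
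\begin{equation}\label{eq:grid}
\sup_{f\in H^\beta(Q)}\EE_f|\hat\rho-\Psi(f)|^2\le\Pi_\delta+\eps N\le\Pi_0(\beta,Q)+2\eps N.
\end{equation}

Next let $(\beta,Q)\in\Theta_0$ be arbitrary. Choose a grid point $(\beta',Q')$ with $|\beta'-\beta|\le1/n$ and $n^{-1/2}\le Q'-Q\le2n^{-1/2}$, and mark the quantities belonging to it with a prime. The eigenvalues $\mu$ of $n^{2/r}L$ lie in $[0,2n^3]$, and on this interval $|\partial_\beta\log(1+\mu^\beta)|\lesssim\log n$. Thus $a_j'/a_j=1+O(n^{-1}\log n)$ uniformly in $j$. For large $n$ it follows that $H^\beta(Q)\subset H^{\beta'}(Q')$, and that every pair feasible for $\Pi_0(\beta',Q')$ is feasible for $\Pi_\delta(\beta,Q)$. Also $N'\le2N$. By \eqref{eq:grid} and Lemma \ref{lem:reduce},
\begin{equation}\label{eq:upper}
\sup_{f\in H^\beta(Q)}\EE_f|\hat\rho-\Psi(f)|^2\le\Pi_\delta(\beta,Q)+4\eps N\le\Pi_0(\beta,Q)+5\eps N.
\end{equation}

It remains to remove the dependence on $\Theta_0$ and $\eps$. For $k\ge2$ take $\Theta_0=[1/k,k]^2$. By \eqref{eq:order} we can choose $\eps$ such that the right side of \eqref{eq:upper} is at most $(1+1/k)\Pi_0$ on $\Theta_0$. The resulting bound holds for all $n\ge n_k$, and we may take $n_k$ strictly increasing. Let $\hat\rho_n$ be the $k$th of these estimators when $n_k\le n<n_{k+1}$. Then, uniformly on compact sets,
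\begin{equation}\label{eq:adapt}
R_n(\beta,Q)\le\sup_{f\in H^\beta(Q)}\EE_f\|\hat\rho_n-\Psi(f)\|_n^2\le(1+o(1))\,\cP_n(\beta,Q).
\end{equation}

\subsubsection{Proof of the lower bound on the risk}

Fix $\eps>0$, and take $\delta$, $M$, $m$ and $(g,\Sigma)$ from Lemma \ref{lem:reduce}. Let $z$ be standard Gaussian in $\RR^n$, put $f=g+\Sigma^{1/2}z$, and draw $Y$ from $\PP_f$. Below, $\EE$ and $\PP$ refer to the joint law of $(Y,z)$, whose density we denote by $p(y,z)$. It suffices to consider estimators $\hat\rho$ with values in $[0,1]^n$.

We bound the Bayes risk by the van Trees argument. The score is
\[
X=\nabla_z\log p(Y,z)=-z+\Sigma^{1/2}W_fV_f^{-1}(Y-\Psi(f)).
\]
Given $z$, the second term has mean zero and covariance $\Sigma^{1/2}J_f\Sigma^{1/2}$. Writing $\bar J=\EE J_f$ and $\bar W=\EE W_f$, we therefore have
\[
\EE XX^\top=I+\Sigma^{1/2}\bar J\Sigma^{1/2},\qquad
\EE\big[(\hat\rho-\Psi(f))X^\top\big]=\bar W\Sigma^{1/2}.
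\]
The second identity is an integration by parts in $z$ for each fixed $y$. It is justified because $\Psi$ and $\Psi'$ are bounded and $p(y,\cdot)$ has Gaussian decay. Projecting each coordinate of $\hat\rho-\Psi(f)$ in $L^2$ onto the span of the coordinates of $X$ gives
\begin{equation}\label{eq:vT}
\EE|\hat\rho-\Psi(f)|^2\ge\tr\Big[\bar W^2\,\Sigma^{1/2}\big(I+\Sigma^{1/2}\bar J\Sigma^{1/2}\big)^{-1}\Sigma^{1/2}\Big].
\end{equation}

Each $f_i-g_i$ is centred Gaussian with variance $\Sigma_{ii}\le Mh_m$, which tends to zero by Lemma \ref{lem:lev}. Since $\Psi'$ and $J$ are bounded and uniformly continuous, there is a sequence $\nu_n\to0$, not depending on $g$, with $\|\bar J-J_g\|\le\nu_n$ and $\|\bar W^2-W_g^2\|\le\nu_n$. In particular,
\[
I+\Sigma^{1/2}\bar J\Sigma^{1/2}\preceq(1+M\nu_n)\big(I+\Sigma^{1/2}J_g\Sigma^{1/2}\big).
\]
Let $\Gamma$ be the matrix in \eqref{eq:Phi2} with $U=V_g$. Then $\tr(W_g^2\Gamma)=\Phi_0(g,\Sigma)$ and $\tr\Gamma\le\tr\Sigma\le Mm$. So \eqref{eq:vT} implies
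\begin{equation}\label{eq:bayes}
\EE|\hat\rho-\Psi(f)|^2\ge\frac{\tr(\bar W^2\Gamma)}{1+M\nu_n}
\ge\frac{\Phi_0(g,\Sigma)-\nu_nMm}{1+M\nu_n}\ge\Pi_0-\eps N-o(N).
\end{equation}

We must also check that the prior is concentrated on the Sobolev ball. The function $z\mapsto|\Lambda^{1/2}f|$ has mean at most $\cE(g,\Sigma)^{1/2}\le\sqrt n\,(Q-\delta/(2Q))$. By \eqref{eq:a}, its squared Lipschitz constant is at most
\[
\|\Lambda^{1/2}\Sigma\Lambda^{1/2}\|\le Ma_{m-1}^2\le c_M\,n/N.
\]
Gaussian concentration gives $\PP(f\notin H^\beta(Q))\le\exp(-c_{M,\delta}N)$ with $c_{M,\delta}>0$. The loss never exceeds $n$, so
\[
\sup_{f\in H^\beta(Q)}\EE_f|\hat\rho-\Psi(f)|^2\ge\EE|\hat\rho-\Psi(f)|^2-n\exp(-c_{M,\delta}N).
\]
The last term tends to zero. With \eqref{eq:bayes} we get $nR_n\ge\Pi_0-\eps N-o(N)$. Since $\eps$ is arbitrary and $\Pi_0\gtrsim N$, this shows that $R_n\ge(1-o(1))\cP_n$ uniformly over $\Theta$. Together with \eqref{eq:adapt}, the theorem follows.\qed

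\subsection{Proof of Theorem \ref{thm:pinsker}}\label{sec:pinsker}

Now $w=\Psi'(0)$. Let $(g,\Sigma)$ be feasible in \eqref{eq:P}, and let $b_0\ge\dots\ge b_{n-1}$ be the eigenvalues of $W_g\Sigma W_g$. Since $V_g\preceq I/4$, replacing $U=V_g$ by $I/4$ in \eqref{eq:F} can only increase the minimum. Hence
\[
\Phi(g,\Sigma)\le\sum_j\frac{b_j}{1+4b_j}.
\]
The $b_j$ are also the eigenvalues of $\Sigma^{1/2}W_g^2\Sigma^{1/2}\preceq w^2\Sigma$. So $b_j\le w^2\gamma_j$, and \eqref{eq:trace} gives $\sum_ja_j^2b_j\le nw^2Q^2$. Conversely, take any $b_j\ge0$ satisfying this constraint. Put $g=0$, and let $\Sigma$ have eigenvalue $b_j/w^2$ on $\psi_j$. This pair is feasible, and it gives equality in the last display because $W_0=wI$ and $V_0=I/4$. Therefore
\[
n\cP_n=\max\Big\{\sum_j\frac{b_j}{1+4b_j}:b_j\ge0,\ \sum_ja_j^2b_j\le nw^2Q^2\Big\}.
\]

The left side of \eqref{eq:x} decreases continuously and strictly from $\infty$ to $0$ on $(0,1]$, and it vanishes for $x\ge1$. So there is a unique solution $x$. The choice $b_j=\frac14\big((xa_j)^{-1}-1\big)_+$ maximises $b/(1+4b)-x^2a_j^2b$ over $b\ge0$ for each $j$, and by \eqref{eq:x} it meets the constraint with equality. It is thus optimal, and its value is $\frac14\sum_j(1-xa_j)_+$. This proves the first claim.

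For the second, fix $t>0$ and put $x_t=c_*^{-\beta/2}(tN)^{-s}$. By hypothesis, $x_ta_{\lfloor yN\rfloor}\to(y/t)^s$ for every $y>0$. By \eqref{eq:a}, only $O(N)$ indices have $x_ta_j<1$. Dominated convergence gives
\[
\frac1{4nx_t}\sum_ja_j(1-x_ta_j)_+\to\frac{c_*^\beta\,s\,t^{2s+1}}{4(s+1)(2s+1)},\qquad
\frac1{4N}\sum_j(1-x_ta_j)_+\to\frac{st}{4(s+1)}.
\]
Let $t_*$ be the value of $t$ for which the first limit equals $w^2Q^2$. Both expressions are monotone in $x_t$. So for $t_1<t_*<t_2$ the solution of \eqref{eq:x} eventually lies between $x_{t_2}$ and $x_{t_1}$, and
\[
\frac nN\cP_n\to\frac{st_*}{4(s+1)}=\Big(\frac{(2s+1)w^2Q^2}{c_*^\beta}\Big)^{\frac1{2s+1}}\Big(\frac s{4(s+1)}\Big)^{\frac{2s}{2s+1}}.
\]
By Theorem \ref{thm:exact} this is \eqref{eq:const}.\qed

\medskip

For a general regular link, the same computation evaluates the maximum over $\Sigma$ in \eqref{eq:P} when $g$ is a constant $t\in(-Q,Q)$. One only has to replace $\Psi'(0)^2Q^2$ by $\Psi'(t)^2(Q^2-t^2)$ and the variance $1/4$ by $v(t)$. For the shifted logistic link $\Psi(t)=1/(1+e^{1-t})$ we have $\Psi'=v$, and the resulting constant is proportional to $(Q^2-t^2)^{1/(2s+1)}v(t)^{(2s+2)/(2s+1)}$. This has positive derivative at $t=0$. Restricting \eqref{eq:P} to $g=0$ would therefore give too small a constant for this link.

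\subsection{Proof of Theorem \ref{thm:rate}}

We use \eqref{eq:a} and Lemmas \ref{lem:entropy} and \ref{lem:select}, none of which involves the link.

\subsubsection{Proof of the upper bound on the risk}

By Lemma \ref{lem:entropy} with $k=\lceil N\rceil$, there are at most $e^{cN}$ points $g_\alpha$ such that each $f\in H^\beta(Q)$ is within distance $c\sqrt N$ of one of them. Apply Lemma \ref{lem:select} with $p_\alpha=\Psi(g_\alpha)$, $S_\alpha=0$, $x_\alpha=cN$, $\tau=1$ and $\theta=1/3$. For the point nearest to $f$ we have $\bar R_\alpha\le w^2|f-g_\alpha|^2\lesssim N$. Hence $nR_n\lesssim N$.

\subsubsection{Proof of the lower bound on the risk}

Put $J^*=\sup J$ and
\[
\mu=\inf_{0<|t|\le3}\frac{\Psi(t)-\Psi(0)}t>0,\qquad\tau_0=\min\Big\{1,\frac{\mu}{3w\sqrt{J^*}}\Big\}.
\]
These numbers depend only on the link. Let $\phi_j=\psi_j/\sqrt n$, let $\sigma_0,\dots,\sigma_{k-1}$ be independent uniform signs, and consider the prior
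\[
f=\tau\sum_{j<k}\sigma_j\phi_j,\qquad\tau^2=\min\Big\{\tau_0^2,\frac{nQ^2}{ka_{k-1}^2}\Big\}.
\]
Then $f\in H^\beta(Q)$ and $|f|^2=\tau^2k$. We show that $\Psi(f)$ is strongly correlated with $f$, while the data reveal little about $f$.

We have $\EE f_i^2=\tau^2(P_k)_{ii}\le1$ and $\EE f_i^4\le3(\EE f_i^2)^2$. So the event $|f_i|>3$ contributes at most $\EE f_i^4/9\le\EE f_i^2/3$ to $\EE f_i^2$. Since $\Psi$ is increasing, it follows that
\begin{equation}\label{eq:corr}
\EE\big[(\Psi(f)-\Psi(0))^\top f\big]\ge\tfrac23\mu\tau^2k.
\end{equation}

Fix all signs except $\sigma_j$, and let $p_\pm$ be the mass functions of $Y$ for $\sigma_j=\pm1$. The posterior mean of $\sigma_j$ in this two-point problem has second moment
\[
\sum_y\frac{(p_+(y)-p_-(y))^2}{2(p_+(y)+p_-(y))}\le\sum_y\big(\sqrt{p_+(y)}-\sqrt{p_-(y)}\big)^2\le\frac{J^*}4|2\tau\phi_j|^2=J^*\tau^2.
\]
Here we used that the squared Hellinger distance is subadditive over products, and that the curve $t\mapsto(\sqrt{\Psi(t)},\sqrt{1-\Psi(t)})$ has speed $\sqrt{J(t)}/2$. By Jensen's inequality, $\EE[\EE(\sigma_j\mid Y)^2]\le J^*\tau^2$ as well. Thus $\bar f=\EE(f\mid Y)$ satisfies $\EE|\bar f|^2\le J^*\tau^4k$.

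The vector $f-\bar f$ is orthogonal in $L^2$ to every function of $Y$. Using \eqref{eq:corr} and $|\Psi(f)-\Psi(0)|\le w\tau\sqrt k$, we find for any estimator $\hat\rho$ that
\begin{align*}
\EE\big[(\Psi(f)-\hat\rho)^\top(f-\bar f)\big]&=\EE\big[(\Psi(f)-\Psi(0))^\top(f-\bar f)\big]\\
&\ge\big(\tfrac23\mu-w\tau\sqrt{J^*}\big)\tau^2k\ge\tfrac13\mu\tau^2k.
\end{align*}
Since $\EE|f-\bar f|^2\le\tau^2k$, the Cauchy--Schwarz inequality gives $\EE|\hat\rho-\Psi(f)|^2\ge\mu^2\tau^2k/9$. This proves \eqref{eq:finite} with $c=\mu^2\tau_0^2/9$. Under the geometry assumption, taking $k=\lceil N\rceil$ and using \eqref{eq:a} yields $R_n\gtrsim N/n=n^{-2\beta/(2\beta+r)}$.\qed

\end{document}
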